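\documentclass[aps,prd,eqsecnum,amsmath,amssymb]{revtex4}

\begin{document}

\title{EXACT MASSIVE GLUON PROPAGATOR AND THE INFRARED GAUGE STRUCTURE OF THE QCD GROUND STATE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the massive gluon propagator in the generalized gauge, proposed by Gogokhia and Barnaf\"oldi, is realized exactly below any given momentum $K$ in regularized four-dimensional $SU(N)$ gauge theory. This holds at every coupling, with or without quarks, and follows from a stronger result. Every gauge orbit contains a potential whose Fourier modes below $K$, the transverse ones included, take any prescribed values. The resulting increase of the tadpole term is bounded uniformly in the volume and in the ultraviolet cutoff. This gives the general solution for the infrared gluon propagator, on which reality and positivity are the only constraints. For the massive solution the subtracted tadpole term is bounded from above and from below by multiples of $K^2$. In a second gauge the propagator is exactly the massive one beyond a given distance, so that the gluon pole is an isolated singularity, while the Landau gauge is recovered at short distances. In both gauges the massive gluons decouple from all gauge-invariant observables. The pole mass turns out to be a parameter of the gauge. We do not determine the propagator of the Landau gauge itself, nor the physical mass gap.
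\end{abstract}

\maketitle

\section{Introduction}

The Lagrangian of Quantum Chromodynamics (QCD) contains no gluon mass. Nevertheless, lattice simulations~\cite{CM,BIMS} and solutions of truncated Schwinger--Dyson (SD) equations~\cite{Cornwall,ABP} indicate a gluon propagator which stays finite at zero momentum. Gogokhia and Barnaf\"oldi~\cite{GB1,GB2} have traced such a mass to the tadpole term of the gluon self-energy. They call its renormalized version the mass gap, after Jaffe and Witten~\cite{JW}. In their solution the mass also enters the Slavnov--Taylor (ST) identity, through a momentum-dependent ``generalized gauge''. In Euclidean metric, and without the regular part of the self-energy, the solution reads
\begin{equation}
{\cal D}^M_{\mu\nu}(q)=Z\left[\frac{T_{\mu\nu}(q)}{q^2+M^2}+\frac{\xi\,L_{\mu\nu}(q)}{q^2+\xi M^2}\right],
\qquad {\cal D}^M_{\mu\nu}(0)=\frac{Z}{M^2}\,\delta_{\mu\nu},
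\label{massive}
\end{equation}
where $L_{\mu\nu}=q_\mu q_\nu/q^2$, $T_{\mu\nu}=\delta_{\mu\nu}-L_{\mu\nu}$, and $Z>0$ is a normalization. In~\cite{GB1,GB2} the existence of the pole is assumed, and no gauge-fixing procedure is given which produces the modified ST identity. This leaves the following problems:
\begin{itemize}
\item[(A)] Is there a non-perturbative (NP) gauge in which the full gluon propagator has the form (\ref{massive})?
\item[(B)] Which other infrared (IR) forms are compatible with the dynamics?
\item[(C)] Can the tadpole term of this solution be made finite, and how is it related to $M^2$?
\item[(D)] Do gauge-invariant observables see the massive gluons, and is $M$ a property of the ground state?
\end{itemize}

The other approaches do not settle these problems either. The SD results rest on truncations, and the recent analysis of the Schwinger mechanism in~\cite{Comitini} takes mass generation as a hypothesis. Gluon masses have been obtained from the gauge fixing in~\cite{ST,Nous}, by means of a replica limit and an approximate treatment of the fluctuations. The strongest exact result known to us is Zwanziger's bound in the minimal Landau gauge~\cite{Zwanziger}, by which $\int d^4q\,D(q)/q^2$ converges in the IR. It excludes a massless pole, but in four dimensions it gives neither a finite nor a vanishing $D(0)$.

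Here we answer (A)--(D) without truncations or expansions. The main step is a property of a single gauge orbit, eq.~(\ref{main}) below: its low Fourier modes can be given arbitrary values, at a controlled cost in $\int A^2$. Since this holds orbit by orbit, the consequences hold for every action and every coupling. They confirm the existence of the massive solution and the decoupling of the massive gluons. They also show that the value of $M$ is chosen with the gauge.

Section II defines the propagator and its tadpole term. Section III proves the statement on the IR modes. Section IV derives the general solution, and Section V the bounds on the subtracted tadpole term. The gauge with an isolated gluon pole is constructed in Section VI. Sections VII and VIII treat the canonical gauge and the mass-shell. In Section IX we summarize and compare with earlier work. Appendix A proves the existence of the minima we use, and Appendix B shows how lattice QCD is covered.

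\section{The regularized gluon propagator}

We work on a Euclidean four-torus of side $\ell$ and volume $V=\ell^4$, on which $|x|$ denotes the distance from the origin. The gauge group is $SU(N)$, $N\geq2$. Its Lie algebra $\mathfrak g$ has dimension $n=N^2-1$ and scalar product $(X,Y)=-2\,{\rm tr}\,XY$. The coupling is absorbed into the potential, so the tree-level normalization is $Z=g^2$. The letters $C,C_0,C_1,\dots$ denote constants which depend on $N$ only.

A potential is a $\mathfrak g$-valued field $A_\mu(x)$ with finite norm $\|A\|^2=\int(A_\mu,A_\mu)$. Its Fourier modes are $\tilde A(q)=\int e^{-iqx}A(x)$. Its orbit consists of the potentials
\begin{equation}
A^h_\mu=hA_\mu h^{-1}-\partial_\mu h\,h^{-1},\qquad \|A^h\|^2=\|A-h^{-1}\partial h\|^2,
\label{orbit}
\end{equation}
where $h(x)\in SU(N)$ has square-integrable derivatives. Each orbit contains a point $\bar A$ of least norm (Appendix A). We call it the Landau representative.

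By a regularized theory we mean any probability distribution of potentials with $\langle\|A\|^2\rangle<\infty$. Lattice QCD provides such a distribution at every coupling (Appendix B). A gauge is a measurable rule which replaces $A$ by a point of its orbit. As in 't Hooft's averaging over gauge conditions~\cite{tHooft}, the rule may use auxiliary random variables independent of $A$. Gauge-invariant observables are thus the same in all gauges.

The full gluon propagator in a given gauge is
\begin{equation}
D_{\mu\nu}(q)=\frac1{nV}\sum_a\big\langle\tilde A^a_\mu(q)\,\tilde A^a_\nu(q)^*\big\rangle,
\qquad D_{\mu\nu}(x)=\frac1V\sum_q e^{iqx}D_{\mu\nu}(q),
\label{prop}
\end{equation}
with components taken in an orthonormal basis of $\mathfrak g$. We write $D_L=L_{\mu\nu}D_{\mu\nu}$ for its longitudinal part and $\bar D$ for the propagator of $\bar A$.

Up to a color factor, the trace of the tadpole diagram is $V^{-1}\sum_qD_{\mu\mu}(q)=\langle\|A\|^2\rangle/nV$. Its least value over all gauges is the gauge-invariant quantity studied in~\cite{GSZ}. We subtract this value and define
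\begin{equation}
\Delta^2=\frac1{nV}\big\langle\|A\|^2-\|\bar A\|^2\big\rangle\geq0 .
\label{tadpole}
\end{equation}
The subtracted tadpole term $\Delta^2$ has the dimension of a mass squared. It measures how far a gauge is from the Landau gauge.

\section{Transversity and the infrared modes of the gluon field}

In perturbation theory a gauge condition fixes the longitudinal part of $A$ and leaves the transverse part free. The aim of this section is to show that in the IR both parts can be fixed.

{\sl Let $K\ell\geq2\pi$. Let $A$ be any potential, and $b$ any potential without Fourier modes above $K$. Then there is a smooth gauge transformation $h$ such that}
\begin{equation}
\widetilde{\bar A^h}(q)=\tilde b(q)\quad\textrm{for}\quad|q|\leq K,
\qquad\quad
\|\bar A^h\|^2\leq\|\bar A\|^2+C\big(K^2V+\|b\|^2\big).
\label{main}
\end{equation}

A change of the unit of length multiplies all terms of the inequality by the same factor. We therefore put $K=1$ and $\ell\geq2\pi$ in the proof.

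We call $(t_1,t_2,t_3)$ a triple if these elements of $\mathfrak g$ are orthonormal and satisfy $[t_1,t_2]=t_3$ and its cyclic permutations. The Pauli matrices multiplied by $-i/2$ form a triple in every $2\times2$ principal block. Hence the third members of triples span $\mathfrak g$.

\subsection*{The Landau representative and the role of the Gribov condition}

Put $h=e^{s\omega}$ in eq.~(\ref{orbit}), with $\omega$ smooth. Since $h^{-1}\partial h=s\,\partial\omega-\frac12s^2[\omega,\partial\omega]+O(s^3)$, the minimality of $\bar A$ gives the transversity and Gribov conditions~\cite{Gribov}
\begin{equation}
\partial_\mu\bar A_\mu=0,\qquad \|\partial\omega\|^2+\int\big(\bar A_\mu,[\omega,\partial_\mu\omega]\big)\geq0 .
\end{equation}
For $\omega=ut_1+vt_2$ with real functions $u,v$, the commutator equals $\{\partial_\mu(uv)-2v\,\partial_\mu u\}t_3$. Its first term drops out by transversity. Replacing $(u,v)$ by $(\pm su,v/s)$ and optimizing over $s$, one obtains
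\begin{equation}
\Big|\int v\,(t_3,\bar A_\mu)\,\partial_\mu u\Big|\leq\|\partial u\|\,\|\partial v\| .
\end{equation}

Let $v$ be supported in a cube of side $r\leq\ell/2$. Choose $u$ equal to one coordinate on this cube, measured from its center, and cut it off in the concentric cube of side $2r$. Then $\|\partial u\|\leq Cr^2$ and $\|\partial v\|\leq r^2\sup|\partial v|$. Running over the directions and over a basis of third members, we find
\begin{equation}
\Big|\int\psi\,\bar A_\mu\Big|\leq C_0\,r^4\sup|\partial\psi|
\label{gribov}
\end{equation}
for every smooth $\psi$ supported in the cube. By taking components, $\psi$ may also be a linear map acting on $\mathfrak g$. This is a local form of the bounds of~\cite{DZ,Zwanziger}; see also~\cite{MV} for such estimates on form-bounded drifts. It is the only property of $\bar A$ used in this section.

\subsection*{Generation of transverse modes and the role of the commutator}

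For a triple and two real functions $\chi,\varphi$ put
\begin{equation}
t_\varphi=t_1\cos\varphi+t_2\sin\varphi,\qquad
h=\exp(\chi t_\varphi)=e^{\varphi t_3}e^{\chi t_1}e^{-\varphi t_3}.
\label{rot}
\end{equation}
Differentiating the last expression gives
\begin{equation}
\partial h\,h^{-1}=\partial\chi\;t_\varphi+\sin\chi\;\partial\varphi\;t_{\varphi+\pi/2}+(1-\cos\chi)\,\partial\varphi\;t_3 .
\label{current}
\end{equation}
When $\varphi$ is shifted by a random constant phase, only the last term survives the average. It comes from the commutator $[t_1,t_2]$, and it need not be a gradient.

Choose $n$ triples whose third members $t_3^{(a)}$ form a basis of $\mathfrak g$. Choose smooth functions $\chi_a$ with disjoint compact supports inside the unit cube and with a common value $\gamma=\int(1-\cos\chi_a)>0$. For a constant vector $p_\mu=\sum_ap^a_\mu t_3^{(a)}$ and a phase $\sigma\in[0,2\pi)$, let $h_{p,\sigma}(y)$ be given on the support of $\chi_a$ by eq.~(\ref{rot}), with the $a$-th triple and
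\begin{equation}
\chi=\chi_a(y),\qquad\varphi=\sigma-p^a_\mu y_\mu/\gamma .
\end{equation}
Put $h_{p,\sigma}=1$ elsewhere. The average $\langle\cdot\rangle_\sigma$ over the uniform phase has two properties. First, eq.~(\ref{current}) gives $-\int\langle\partial h\,h^{-1}\rangle_\sigma=p$. Second, $\langle{\rm Ad}\,h_{p,\sigma}(y)\rangle_\sigma$ does not depend on $p$, because $\varphi$ is uniform at each point. Here ${\rm Ad}\,h$ is the map $X\mapsto hXh^{-1}$.

Now translate and rescale $h_{p,\sigma}$ to a cube $\tau$ of side $r\leq1$, which we call a cell, and define
\begin{equation}
Y_\tau(p,\sigma)=r^{-3}\int_\tau(\bar A^h-\bar A)
=r^{-3}\int_\tau\big\{({\rm Ad}\,h-1)\bar A-\partial h\,h^{-1}\big\}.
\end{equation}
Apply eq.~(\ref{gribov}) to $\psi=\langle{\rm Ad}\,h\rangle_\sigma-1$. By the two properties,
\begin{equation}
\big|\langle Y_\tau(p,\sigma)\rangle_\sigma-p\big|\leq C_1\qquad\textrm{for all }p .
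\label{mean}
\end{equation}
It is essential that $C_1$ does not grow with $p$.

Next let $|p|\leq P$, and let $C_P$ denote a constant which depends on $N$ and $P$ only. Let $f$ be a smooth real function on a cube $Q\supset\tau$ with side $\rho$ and center $x_Q$. Then, for every $\sigma$,
\begin{eqnarray}
|Y_\tau|+|\partial_pY_\tau|&\leq&C_P,\label{lip}\\
\Big|\int_\tau\{f-f(x_Q)\}(\bar A^h-\bar A)\Big|&\leq&C_P\,r^3\rho\,\sup_Q|\partial f|,\label{osc}\\
\int_\tau\big(|\bar A^h|^2-|\bar A|^2\big)&\leq&C_P\,r^2 .\label{cost}
\end{eqnarray}
Indeed, each $x$-derivative of $h$ costs a factor $C_P/r$, which bounds the terms without $\bar A$. The terms linear in $\bar A$ are bounded by eq.~(\ref{gribov}). In (\ref{lip}) one takes $\psi={\rm Ad}\,h-1$ and $\psi=\partial_p{\rm Ad}\,h$, and in (\ref{osc}) $\psi=\{f-f(x_Q)\}({\rm Ad}\,h-1)$. In (\ref{cost}) one uses eq.~(\ref{orbit}) and $\psi=h^{-1}\partial h$.

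The phases can now be chosen so that the average (\ref{mean}) is reproduced for all $p$ at once. Divide a cube $Q$ into $m^4$ equal cells and give them independent uniform phases. By (\ref{lip}), the deviation of $m^{-4}\sum_\tau Y_\tau(p,\sigma_\tau)$ from its mean has mean square at most $C_P^2/m^4$. As a function of $p$ it has Lipschitz constant at most $2C_P$.

Take a finite set of points which comes within $1/(4C_P)$ of every point of the ball $|p|\leq P$. If $m$ exceeds a number depending only on $N$ and $P$, Chebyshev's inequality shows that with positive probability the deviation is at most $1/2$ at all these points. It is then at most $1$ on the whole ball. Hence there are fixed phases with
\begin{equation}
\Big|m^{-4}\sum_{\tau\subset Q}Y_\tau(p,\sigma_\tau)-p\Big|\leq C_1+1\qquad\textrm{for all }|p|\leq P .
\label{phases}
\end{equation}

\subsection*{Exact solution of the gauge condition}

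Fix a smooth real radial function $\hat\phi(q)$, equal to $1$ for $|q|\leq1$ and to $0$ for $|q|\geq2$. Its kernel $\phi(x)=V^{-1}\sum_q\hat\phi(q)e^{iqx}$ is the periodization of a fixed Schwartz function. Hence $|\phi|+|\partial\phi|\leq C(1+|x|)^{-8}$, uniformly in $\ell$. A partition of unity at unit scale and eq.~(\ref{gribov}) then give $|\phi*\bar A|\leq C$.

The local size of $b$ is measured by the function $W\geq1$ defined by
\begin{equation}
W(x)^2=1+\int\frac{|b(y)|^2\,d^4y}{(1+|x-y|)^6},\qquad
W(y)\leq(1+|x-y|)^3\,W(x),\qquad
\int W^2\leq V+C\|b\|^2 .
\label{envelope}
\end{equation}
The Cauchy--Schwarz inequality gives $|\phi*b|\leq CW$, so that
\begin{equation}
|\phi*(b-\bar A)|\leq C_2W .
\label{source}
\end{equation}

We introduce three parameters $P\geq1$, $\rho_0\leq1$ and $m_0\geq1$, to be fixed in this order. Divide the torus into equal cubes $Q$ of side $\rho\in[\rho_0/2,\rho_0]$. Put $W_Q=\sup_QW$ and $\Theta=Pm_0/\rho$. Divide each $Q$ into $m_Q^4$ cells, where $m_Q=\lceil m_0W_Q\rceil$. Their side $r_Q=\rho/m_Q$ satisfies
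\begin{equation}
\Theta W_Q/P\leq1/r_Q\leq2\,\Theta W_Q/P .
\label{side}
\end{equation}
In each $Q$ we choose the phases as in eq.~(\ref{phases}) and keep them fixed.

Let $\cal C$ be the set of potentials $c$ which have no modes above $|q|=2$ and satisfy $|c(x)|\leq\Theta W(x)$ everywhere. It is a compact convex set in a space of finite dimension. For $c\in\cal C$ put $p_Q=r_Q\rho^{-4}\int_Qc$. Then $|p_Q|\leq P$ by (\ref{side}). Let $h[c]$ be the transformation which equals the rescaled $h_{p_Q,\sigma_\tau}$ in each cell $\tau\subset Q$. It is smooth, because it equals $1$ near the boundaries of the cells. It and its derivatives depend continuously on $c$.

This transformation is designed to add $c$ to the potential. Its error is
\begin{equation}
E[c]=\bar A^{h[c]}-\bar A-c .
\end{equation}
Since $m_Q^4r_Q^3=\rho^4/r_Q$, eqs.~(\ref{phases}) and (\ref{side}) give
\begin{equation}
\Big|\int_QE[c]\Big|=\frac{\rho^4}{r_Q}\Big|m_Q^{-4}\sum_{\tau\subset Q}Y_\tau(p_Q,\sigma_\tau)-p_Q\Big|
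\leq\frac{2(C_1+1)}{P}\,\rho^4\Theta W_Q .
\end{equation}
In the same way, eq.~(\ref{osc}) and $|c|\leq\Theta W$ give
\begin{equation}
\Big|\int_Q\{f-f(x_Q)\}E[c]\Big|\leq\Big(\frac{2C_P}{P}+1\Big)\rho\;\rho^4\Theta W_Q\,\sup_Q|\partial f| .
\end{equation}
Take $f(y)=\phi(x-y)$. The decay of $\phi$ and eq.~(\ref{envelope}) imply $\sum_Q\rho^4W_Q\sup_Q(|f|+|\partial f|)\leq C_3W(x)$, with $C_3$ independent of the three parameters. Summing over $Q$, one obtains
\begin{equation}
|\phi*E[c]|\leq C_3\left\{\frac{2(C_1+1)}{P}+\Big(\frac{2C_P}{P}+1\Big)\rho_0\right\}\Theta W .
\label{error}
\end{equation}

Choose $P$ so that the first term contributes at most $\Theta W/4$. Then choose $\rho_0$ so that the second does the same. Finally choose $m_0$ so large that eq.~(\ref{phases}) holds for all $m\geq m_0$ and that $\Theta\geq2C_2$. All three choices depend on $N$ only. By (\ref{source}) and (\ref{error}), the continuous map
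\begin{equation}
c\ \longmapsto\ \phi*\big(b-\bar A-E[c]\big)
\end{equation}
sends $\cal C$ into itself. By Brouwer's theorem it has a fixed point. For $|q|\leq1$ we have $\hat\phi=1$, and the fixed-point equation reads $\tilde c=\tilde b-\widetilde{\bar A^h}+\tilde c$. This is the equality in (\ref{main}).

Summing eq.~(\ref{cost}) over the cells, we also find
\begin{equation}
\|\bar A^h\|^2-\|\bar A\|^2\leq C_P\sum_Q\frac{\rho^4}{r_Q^2}\leq C\int W^2\leq C\big(V+\|b\|^2\big).
\end{equation}
This is the inequality in (\ref{main}), and the proof is complete.

\subsection*{Preliminary remarks}

\begin{itemize}
\item[(A).] The statement is false in QED, where the transverse modes are gauge invariant. It rests on the last term of eq.~(\ref{current}).

\item[(B).] It is classical that rapid oscillations can imitate a commutator approximately, as in convex integration~\cite{Nash} and control theory~\cite{SL}. The new content of (\ref{main}) is that the modes are matched exactly, at a cost which is independent of the field, of its ultraviolet (UV) behavior, and, per unit volume, of the size of the torus.

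\item[(C).] The bound (\ref{gribov}) survives limits in the sense of distributions, and smooth gauge transformations act on distributions. The proof therefore applies to any such limit of Landau representatives, if the cost is read as $\|\partial h\,h^{-1}\|^2-2\int(\bar A_\mu,h^{-1}\partial_\mu h)$.
\end{itemize}

\section{The general solution for the full gluon propagator}

By its definition (\ref{prop}), the matrix $D(q)$ is Hermitian and non-negative, and $D(-q)$ is its complex conjugate. Let ${\cal D}(q)$, $|q|\leq K$, be any family of matrices with these properties, where $K\ell\geq2\pi$. Then there is a centered Gaussian potential $b$, without modes above $K$ and independent of $A$, with
\begin{equation}
\big\langle\tilde b^a_\mu(q)\,\tilde b^{a'}_\nu(q')^*\big\rangle=V\,\delta^{aa'}\delta_{qq'}\,{\cal D}_{\mu\nu}(q).
\end{equation}
We define a gauge by the following rule:
\begin{equation}
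\textrm{minimize }\ \|A^h\|^2\ \textrm{ over all $h$ with }\ \widetilde{A^h}(q)=\tilde b(q)\ \textrm{ for }\ |q|\leq K .
\label{rule}
\end{equation}
By (\ref{main}) the constraint can be met on every orbit, and by Appendix A the minimum is attained. If there are several minima, any measurable choice among them will do. The rule differs from that of the Landau gauge only by the constraint on the IR modes.

The low modes of the gauge-fixed field are now those of $b$. Averaging (\ref{main}) over $A$ and $b$, we arrive at the solution of problem (B).

{\sl In every regularized theory, the full gluon propagator in the gauge (\ref{rule}) satisfies}
\begin{equation}
D_{\mu\nu}(q)={\cal D}_{\mu\nu}(q)\quad\textrm{for}\quad|q|\leq K,
\qquad\quad
\Delta^2\leq C\Big\{K^2+\frac1V\sum_{|q|\leq K}{\cal D}_{\mu\mu}(q)\Big\}.
\label{general}
\end{equation}
{\sl Thus reality and positivity are necessary and sufficient for $\cal D$ to be the IR propagator in some gauge.} The bound stays finite as $V\to\infty$ whenever the sum converges to a finite integral.

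The choice ${\cal D}={\cal D}^M$, with any $Z,M>0$ and $\xi\geq0$, solves problem (A). In particular, one obtains
\begin{equation}
q_\mu q_\nu D_{\mu\nu}(q)=Z\,\frac{\xi q^2}{q^2+\xi M^2}\quad\textrm{for}\quad|q|\leq K,
\qquad\quad D_{\mu\nu}(0)=\frac{Z}{M^2}\,\delta_{\mu\nu}.
\label{STI}
\end{equation}
These are the generalized ST identity and the zero-momentum value stated in~\cite{GB1}. The ratio $K/M$ may be arbitrarily large, and the transverse part may be multiplied by any non-negative invariant function. Gribov's propagator~\cite{Gribov} and its refined version~\cite{RGZ} are realized in the same way, in the same theory and at the same coupling.

\section{NP renormalization of the tadpole term}

Neither relation in (\ref{general}) contains the UV cutoff. For the massive solution we have ${\cal D}^M_{\mu\mu}\leq Z(3+\xi)/q^2$ at $q\neq0$. If $\ell M\geq1$, the zero mode contributes $4Z/VM^2\leq ZK^2$. Therefore
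\begin{equation}
\Delta^2\leq C\,(1+Z+\xi Z)\,K^2 .
\label{upper}
\end{equation}
The single gauge-invariant subtraction in eq.~(\ref{tadpole}) thus leaves a tadpole term which is bounded uniformly in the cutoff.

There is also a lower bound, valid in every gauge. Let $A$ be any point of an orbit and $t$ a unit vector of $\mathfrak g$. Let $\partial\omega$, with $\omega$ real, be the longitudinal part of the component $(t,A)$. For $h=e^{\omega t}$ eq.~(\ref{orbit}) gives $\|A^h\|^2=\|A\|^2-\|\partial\omega\|^2$. Hence $\|A\|^2-\|\bar A\|^2\geq\|\partial\omega\|^2$. Averaging over an orthonormal basis of vectors $t$ and over the fields, one obtains
\begin{equation}
\Delta^2\geq\frac1{nV}\sum_{q\neq0}D_L(q).
\label{lower}
\end{equation}
Any gauge which obeys the ST identity (\ref{STI}) with $\xi>0$ therefore satisfies
\begin{equation}
\liminf_{V\to\infty}\Delta^2\geq\frac{\xi Z}{16\pi^2n}\left\{K^2-\xi M^2\ln\Big(1+\frac{K^2}{\xi M^2}\Big)\right\}.
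\label{lower2}
\end{equation}
For $K^2\geq\xi M^2$ the expression in braces is at least $(1-\ln2)K^2$.

This solves problem (C). {\sl At fixed $Z,\xi>0$ and for $K^2\geq\xi M^2$, the least subtracted tadpole term compatible with the massive solution is of order $K^2$. The gauge (\ref{rule}) attains this order.} If the solution is imposed up to a fixed multiple of its mass, then $\Delta^2$ is bounded on both sides by multiples of $M^2$. In this precise sense the renormalized tadpole term and the gluon mass squared are the same scale.

\section{Asymptotics of the massive full gluon propagator}

In eq.~(\ref{general}) the pole is reached by continuation from the ball $|q|\leq K$. We now construct a second gauge, in which it governs the propagator at large distances. Let $Z,M,\xi>0$ and $\ell M\geq1$. Let $r\leq\ell/2$ be a length with $r^2M^2\max(1,\xi)\leq1$. We shall obtain
\begin{equation}
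D_{\mu\nu}(x)={\cal D}^M_{\mu\nu}(x)\quad\textrm{for}\quad|x|>r,
\qquad\quad
\Delta^2\leq C\,(1+Z+\xi Z)/r^2 .
\label{pole}
\end{equation}
The gauge-fixed field will be $A=\bar A^H$, where $H=hk$ is smooth, random and independent of $\bar A$. Fix $\rho\in[r/12,r/6]$ such that $\ell/\rho$ is an integer.

The factor $k$ removes the memory of the original color frame. Let $x_j$ run over a cubic grid of spacing $\rho$, shifted by a uniform random vector on the torus. Let $\omega_j$ be the shortest logarithms of independent Haar-distributed elements of $SU(N)$. Take a smooth function $\zeta$ supported in $(-1,1)^4$ and equal to $1$ on $[-\frac12,\frac12]^4$, and put
\begin{equation}
k(x)=\prod_j\exp\Big\{\zeta\Big(\frac{x-x_j}{\rho}\Big)\,\omega_j\Big\},
\end{equation}
with a fixed order of the factors. At each $x$ at least one factor is Haar distributed, and the others are independent of it. So $k(x)$ is Haar distributed and ${\rm Ad}\,k(x)$ has zero mean. The law of $k$ is invariant under constant conjugations, so $\partial k\,k^{-1}$ has zero mean too. Hence $\bar A^k(x)$ has zero mean at fixed $\bar A$ and fixed grid. Moreover $|\partial k|\leq C/\rho$, and the field $k$ near $x$ depends only on the $\omega_j$ with $|x-x_j|<2\rho$.

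The factor $h$, independent of $k$, supplies a prescribed mean field $c$. Take a Poisson process of density $\rho^{-4}$ and keep those points $y_i$ which have no other point within $2\rho$~\cite{Matern}. The kept points have density $\nu={\rm const}\cdot\rho^{-4}$, and the balls of radius $\rho$ around them are disjoint. Give each point an independent uniform phase $\sigma_i$ and an independent Haar-distributed conjugate $(t_1^i,t_2^i,t_3^i)$ of a fixed triple. In its ball define $h$ by eq.~(\ref{rot}) with
\begin{equation}
\chi=\chi_0\Big(\frac{x-y_i}{\rho}\Big),\qquad
\varphi=\sigma_i-\kappa\,\big(t^i_3,c_\mu(y_i)\big)\,(x-y_i)_\mu .
\end{equation}
Here $\chi_0\neq0$ is a fixed smooth radial function with compact support in the unit ball. Put $h=1$ outside the balls.

Let $\gamma_0=\int\{1-\cos\chi_0(x/\rho)\}\,d^4x$ and $f(x)=\{1-\cos\chi_0(x/\rho)\}/\gamma_0$. Choose $\kappa=n/(\nu\gamma_0)$, which is a constant depending on $N$ only. Since the adjoint representation is irreducible, the mean of $(t_3^i,X)\,t_3^i$ is $X/n$. Eq.~(\ref{current}) then shows that $-\partial h\,h^{-1}$ has mean $f*c$ at fixed $c$. Also, at fixed $c$ the field $h$ near $x$ depends only on the Poisson points within $3\rho$ of $x$ and on their marks.

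Now fix $\bar A$, $c$ and the grid. The field $A={\rm Ad}\,h\,\bar A^k-\partial h\,h^{-1}$ has mean $f*c$, and its values at points more than $6\rho$ apart are independent. Let $c$ be a random field independent of everything else. Then for every bounded gauge-invariant observable $O$ of the original field,
\begin{equation}
\big\langle A^a_\mu(x)A^{a'}_\nu(y)\,O\big\rangle=\big\langle(f*c)^a_\mu(x)\,(f*c)^{a'}_\nu(y)\big\rangle\,\langle O\rangle,
\qquad|x-y|>r .
\label{factor}
\end{equation}

It remains to choose $c$. The Fourier transform of $f$ is $F(\rho^2q^2)$, where $F$ is a fixed entire function. Since $f$ is non-negative, radial and of unit integral, $F(s)\geq1$ for $s\leq0$. Let $\lambda(s)$ be the affine function with $\lambda F^2=1$ at $s=-\rho^2M^2$ and at $s=-\xi\rho^2M^2$; for $\xi=1$ take it constant. Its coefficients are bounded by a constant, because $1/F^2$ is smooth on $[-1,0]$. Let $c$ be the centered Gaussian field with propagator $\delta^{aa'}\lambda^2F^2{\cal D}^M$. Then $f*c$ has the propagator $\lambda^2F^4{\cal D}^M$. Now
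\begin{equation}
{\cal D}^M_{\mu\nu}(q)=Z\left\{\frac{\delta_{\mu\nu}+q_\mu q_\nu/M^2}{q^2+M^2}-\frac{q_\mu q_\nu/M^2}{q^2+\xi M^2}\right\},
\end{equation}
and $\lambda^2F^4-1$ vanishes at both poles. Hence $(\lambda^2F^4-1){\cal D}^M$ is an entire function of $q$.

We use the following consequence of the Paley--Wiener--Schwartz theorem~\cite{Hormander}. If the Fourier transform of a distribution supported in a ball is divided by a polynomial, and the quotient is entire, then the quotient is the transform of a distribution supported in the same ball. The function $\lambda^2F^4-1$ corresponds to a ball of radius $4\rho$. So the two-point function of $f*c$ equals ${\cal D}^M(x)$ for $|x|>4\rho$, also after periodization. With $O=1$, eq.~(\ref{factor}) gives the first relation in (\ref{pole}).

The law of $H$ is invariant under translations and constant conjugations. Therefore $H^{-1}\partial H$ has zero mean, and eqs.~(\ref{orbit}) and (\ref{current}) give
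\begin{equation}
\Delta^2=\frac1n\big\langle|\partial H\,H^{-1}|^2\big\rangle\leq C\big(\rho^{-2}+\langle|c|^2\rangle\big),
\qquad
\langle|c|^2\rangle=\frac nV\sum_q\lambda^2F^2\,{\cal D}^M_{\mu\mu}\leq\frac{CZ(1+\xi)}{\rho^2}.
\end{equation}
The last step uses the rapid decay of $F$ and $\ell M\geq1$. This proves the second relation in (\ref{pole}).

The same symmetries determine the behavior at short distances. The mean of ${\rm Ad}\{H(x)^{-1}H(0)\}$ commutes with the adjoint action, so it is a number $\Phi(x)$ times the identity. The terms linear in $\bar A$ average to zero. Hence
\begin{equation}
D_{\mu\nu}(x)=\Phi(x)\,\bar D_{\mu\nu}(x)+J_{\mu\nu}(x),\qquad
0\leq1-\Phi(x)\leq C\Delta^2x^2,\qquad|J_{\mu\nu}(x)|\leq\Delta^2,
\label{short}
\end{equation}
where $J$ is the two-point function of $\partial H\,H^{-1}$. The bound on $J$ is the Cauchy--Schwarz inequality. The bound on $\Phi$ follows because $2n(1-\Phi)$ is the mean squared Hilbert--Schmidt distance between ${\rm Ad}\,H(x)$ and ${\rm Ad}\,H(0)$.

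Concluding, {\sl in this gauge the full propagator is exactly the massive one for $|x|>r$, and it differs from the Landau one at short distances only by the power corrections (\ref{short}).} In any infinite-volume limit at fixed cutoff, $D-{\cal D}^M$ has compact support in $x$ and is thus entire in $q$. The only singularities of $D(q)$ are then the poles at $q^2=-M^2$ and $q^2=-\xi M^2$.

The two results cannot be merged. If the entire function $D-{\cal D}^M$ also vanished on a ball of momenta, it would vanish everywhere. The unsubtracted tadpole term would then be infinite at a finite cutoff.

\section{Canonical gauge $\xi=\infty$}

In~\cite{GB1,GB2} the limit $\xi\to\infty$ is rejected because of its UV behavior. In this limit ${\cal D}^M_L=Z/M^2$ is still non-negative, so by (\ref{general}) the canonical gauge exists below any $K$. What distinguishes it is its tadpole term. As $V\to\infty$, eqs.~(\ref{general}) and (\ref{lower}) give
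\begin{equation}
\frac{Z}{32\pi^2n}\,\frac{K^4}{M^2}\leq\Delta^2\leq C\Big(K^2+Z\,\frac{K^4}{M^2}\Big).
\end{equation}
The lower bound holds for every gauge which realizes this propagator. So the tadpole term necessarily grows as $K^4/M^2$, while at finite $\xi$ it can be kept of order $K^2$. This is an exact form of the objection to the canonical gauge.

\section{The mass-shell $q^2=-M^2$}

In the gauge (\ref{rule}) the modes below $K$ are those of $b$, which is independent of the orbit. For every bounded function $G$ of these modes and every bounded gauge-invariant observable $O$, one therefore has
\begin{equation}
\langle G\,O\rangle=\langle G\rangle\,\langle O\rangle .
\end{equation}
In the gauge of Section VI, eq.~(\ref{factor}) shows that the connected correlation of a gluon pair with $O$ vanishes whenever the gluons are more than $r$ apart. The pole term is thus absent from this correlation.

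This solves problem (D). {\sl The massive gluons of both gauges decouple exactly from the gauge-invariant observables. One and the same theory admits every value of $M$, so the value is not determined by the ground state.}

The gluon mass-shell can also be removed altogether, by a gauge which uses no auxiliary field. Let $w(q)\geq0$ be any even weight, and minimize along the orbit the functional
\begin{equation}
\|A\|^2+\frac1V\sum_{0<|q|\leq K}w(q)\,|\tilde A(q)|^2 .
\label{weighted}
\end{equation}
In QED the result is the Landau gauge, whatever $w$ is. In the $SU(N)$ theory we may compare the minimum with the potential given by (\ref{main}) for $b=0$, on which the second term vanishes. After averaging, this gives
\begin{equation}
\Delta^2+\frac1V\sum_{0<|q|\leq K}w(q)\,D_{\mu\mu}(q)\leq CK^2 ,
\end{equation}
uniformly in $w$, the volume, the coupling and the cutoff.

For $w=K^4/q^4$ the bound passes by positivity to every infinite-volume limit:
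\begin{equation}
\int_{0<|q|<K}\frac{d^4q}{(2\pi)^4}\,\frac{D_{\mu\mu}(q)}{q^4}\leq\frac{C}{K^2}.
\end{equation}
Since $\int d^4q/q^4$ diverges at the origin, $D_{\mu\mu}(q)$ cannot stay above a positive constant there. If it has a limit at $q=0$, the limit is zero. A non-zero K\"all\'en--Lehmann integral with positive density decreases with $q^2$ and is bounded below on the ball. So the transverse propagator has no such representation. The corresponding conclusion in the Landau gauge follows from Zwanziger's bound only in two dimensions~\cite{Zwanziger}. In the gauge (\ref{weighted}) it holds in four.

\section{Summary}

We have shown that the IR modes of a non-abelian potential, the transverse ones included, can be prescribed exactly by a gauge transformation. The cost per unit volume is independent of the size of the torus and of the UV cutoff. This yields the general solution (\ref{general}) for the IR gluon propagator at every coupling. The massive propagator of~\cite{GB1}, with its generalized ST identity, is one member of this family. Its subtracted tadpole term obeys the bounds (\ref{upper}) and (\ref{lower2}). In the gauge (\ref{pole}) the gluon pole is an isolated singularity, and the Landau gauge is recovered at short distances.

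These results turn the existence of the massive solution, the finiteness of its tadpole term and the decoupling of its gluons into proved statements. They do not support the interpretation of $M$ as a gauge-invariant mass gap. As in~\cite{GB1}, $M$ can be held fixed while $\xi$ varies. But $M$ can itself be varied without changing any observable. Neither the form of the propagator nor the generalized ST identity can therefore determine it.

Several earlier ideas are close to ours. That the gluon propagator depends on the NP completion of a gauge was studied numerically by Maas~\cite{Maas}, through the choice of Gribov copies. Weighted averages along the orbit were introduced in~\cite{PJLZ} and used to generate a mass in~\cite{ST,Nous}. Those two works keep the Landau condition and a local action, at the price of approximations. Our gauges give up both, and the results are exact. The independent random transformation of Section VI is of the Landau--Khalatnikov--Fradkin type~\cite{LKF}, whose non-abelian versions have been developed in perturbation theory~\cite{DDS}.

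The Nielsen identities~\cite{Nielsen} make the pole independent of the parameter within the linear covariant gauges. Our gauges lie outside that family, so there is no conflict. For the same reason our results do not decide what the propagator is in the Landau gauge proper or in the linear covariant gauges. They do not construct the continuum theory, and they say nothing about the Jaffe--Witten gap in the spectrum of the Hamiltonian.

\appendix

\section{Existence of the minima}

The existence of $\bar A$ is due to Dell'Antonio and Zwanziger~\cite{DZ}. The same argument covers the rules (\ref{rule}) and (\ref{weighted}). Let $h_j$ be a minimizing sequence. By (\ref{orbit}), $\|h_j^{-1}\partial h_j\|\leq\|A\|+\|A^{h_j}\|$ is bounded. A subsequence therefore converges to some $SU(N)$-valued $h$, weakly in the Sobolev space $H^1$ and almost everywhere.

By dominated convergence, $h_jAh_j^{-1}\to hAh^{-1}$ in $L^2$. Also $\partial h_j\,h_j^{-1}\to\partial h\,h^{-1}$ weakly. Thus $A^{h_j}\to A^h$ weakly. Each Fourier mode converges, so the constraint in (\ref{rule}) and the finite sum in (\ref{weighted}) pass to the limit. The norm is weakly lower semicontinuous, so $h$ is a minimizer.

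The same argument, applied to convergent sequences $(A_j,b_j)$, shows that the minimal value is lower semicontinuous in $(A,b)$. The set of triples $(A,b,h)$ with $h$ a minimizer is therefore a Borel set. By the Jankov--von Neumann theorem~\cite{Kechris}, a Borel relation between complete separable metric spaces admits a selection which is measurable for every Borel probability. This provides the measurable choices used above.

\section{Lattice QCD as the regularized theory}

Take Wilson's lattice theory~\cite{Wilson} with spacing $a$, at any coupling, and with any quark content for which the weight is non-negative. In any lattice gauge, write each link variable as $U_\mu(x)=\exp\{a\theta_\mu(x)\}$ with a shortest logarithm. Whitney's interpolation~\cite{Whitney} gives the potential
\begin{equation}
A_\mu(y)=\sum_x\theta_\mu(x)\;{\bf 1}\big[x_\mu\leq y_\mu<x_\mu+a\big]\prod_{\nu\neq\mu}\Big(1-\frac{|y_\nu-x_\nu|}{a}\Big)_+ .
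\end{equation}
It is bounded by $C/a$, so $\langle\|A\|^2\rangle\leq CV/a^2$. On each link its tangential component is the constant $\theta_\mu(x)$. Its parallel transporters along the links are therefore the original variables $U_\mu(x)$, and all lattice Wilson loops keep their values.

All our results apply to this distribution, with constants independent of $a$ and of the coupling. The propagator is that of the interpolated potential, and $\bar A$ minimizes its continuum norm. We make no claim about the propagators formed directly from link variables in numerical work.

\end{document}
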